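\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathsf E}
\newcommand{\Lv}{\mathsf L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\renewcommand{\Cap}{\operatorname{Cap}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Chebyshev polynomials shared by equipotential curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber discovered that the Chebyshev polynomials of an ellipse, and in suitable degrees those of a lemniscate, remain the same on all equipotential curves. We prove the converse for arbitrary compact sets of positive capacity. If this invariance holds for a set of degrees of positive upper density, then, apart from holes and a polar part, the set is a polynomial preimage of a disk, an ellipse or a segment. The degrees in question are then the multiples of one integer, together with finitely many others. In particular, only disks, ellipses and segments have the property in all large degrees. The density condition cannot be replaced by any prescribed rate of decay. For a union of $g+1$ intervals, a single degree larger than $12g$ already forces the set to be a polynomial preimage of an interval.
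\end{abstract}

\maketitle

\noindent{\bf Keywords} Chebyshev polynomials, Faber polynomials, equipotential curves, polynomial preimages

\medskip

\noindent{\bf Mathematics Subject Classification} 41A50, 30C10, 30E10, 11J61

\section{Introduction}

Given an infinite compact set $\E\subset\CC$, write $\|\cdot\|_\E$ for the supremum norm on $\E$. Exactly one monic polynomial of degree $n$ has the least possible norm. It is called the $n$th Chebyshev polynomial of $\E$ and we denote it by $T_n^\E$. A monic polynomial $T$ of degree $n$ equals $T_n^\E$ if and only if there is a probability measure $\nu$ on $\{z\in\E:|T(z)|=\|T\|_\E\}$ such that
\begin{equation}\label{eq:dual}
 \int \frac{q}{T}\,d\nu=0\quad\text{for all polynomials $q$ with }\deg q<n,
\end{equation}
see \cite{RS}. Most explicit examples come from the composition rule of Kamo and Borodin \cite{KB}: if $P$ has degree $m\geq1$ and leading coefficient $a$, then
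\begin{equation}\label{eq:KB}
 T_{nm}^{P^{-1}(\E)}=a^{-n}\,T_n^\E\circ P.
\end{equation}

We assume from now on that $\E$ has positive logarithmic capacity. Our questions are invariant under scaling, so we take $\Cap(\E)=1$. The following objects will be used throughout.
\begin{itemize}
 \item $\widehat\E$ is the union of $\E$ and the bounded components of $\CC\setminus\E$.
 \item $G_\E(z)=\int\log|z-x|\,d\mu_\E(x)$ is the Green's function, where $\mu_\E$ is the equilibrium measure.
 \item $\Lv_r=\{z:G_\E(z)=\log r\}$, $r>1$, are the equipotential curves.
 \item $\Phi(z)=z+O(1)$ is the conformal map near $\infty$ with $\log|\Phi|=G_\E$, and $\Psi$ is its inverse.
 \item $F_n$, the $n$th Faber polynomial, is the polynomial part of $\Phi^n$ at $\infty$.
\end{itemize}
For potential theory we refer to \cite{Ran}. In particular, with $P$ as above,
\begin{equation}\label{eq:green}
 G_{P^{-1}(\E)}=\frac1m\,G_\E\circ P,\qquad
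 \Cap\bigl(P^{-1}(\E)\bigr)^m=\Cap(\E)/|a|.
\end{equation}

\subsection{Stable degrees}

In the article which introduced Chebyshev polynomials to the complex plane, Faber \cite{Fab} gave two examples where $T_n^{\Lv_r}$ is independent of $r$. For a segment, whose equipotential curves are confocal ellipses, this happens in every degree. For a lemniscate $\{|P|=1\}$ it happens whenever $n$ is a multiple of $\deg P$. Fischer \cite{Fis} found the same phenomenon for certain pairs of intervals, and Christiansen, Simon and Zinchenko \cite[Theorem 1.4]{CSZ} extended his result to all real sets of the form $P^{-1}([-2,2])$. Stawiska \cite{Sta} and Xiao and Qiu \cite{XQ} observed it for certain Julia sets, along a geometric sequence of degrees.

The converse problem is to determine which sets behave in this way. Its counterpart for orthogonal polynomials was solved by Szeg\H{o} \cite{Sze} in 1935. For Chebyshev polynomials, the only general result we know of is due to Mi\~na-D\'iaz and Rubin \cite{MR}. They proved that $T_n^{\Lv_r}\to F_n$ as $r\to\infty$, so a polynomial shared by $\E$ and all the $\Lv_r$ must be $F_n$. They then asked whether the identity $T_n^\E=F_n$ characterises the phenomenon. Xiao and Zheng \cite{XZ} have recently shown that it does not.

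We solve the converse problem under a weak form of the hypothesis, and with no assumption of smoothness or connectedness.

\begin{definition}
A degree $n\geq1$ is \emph{stable} if one and the same polynomial equals $T_n^{\Lv_r}$ for an unbounded set of values of $r$. The set of stable degrees is denoted by $\cS(\E)$.
\end{definition}

\begin{definition}
We call $\E$ \emph{classical of degree $n$} if $\widehat\E$ is the union of a polar set and $P^{-1}(\Delta)$, where $P$ is a polynomial of degree $n$ and $\Delta$ is a closed disk, a filled ellipse or a line segment. We call $\E$ \emph{classical} if this holds for some $n\geq 1$.
\end{definition}

Holes and polar sets have to be allowed since they do not affect $G_\E$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $\E\subset\CC$ be a compact set of positive capacity.
\begin{enumerate}[\rm(i)]
 \item If $\E$ is classical and $m$ is the least degree in which it is so, then $\cS(\E)$ consists of all multiples of $m$ and at most finitely many other integers.
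 \item If $\E$ is not classical, then $\cS(\E)$ has density zero. More precisely,
 \begin{equation}\label{eq:density}
  \sup_{a\geq0}\#\bigl(\cS(\E)\cap(a,a+x]\bigr)=o(x),\qquad x\to\infty.
 \end{equation}
\end{enumerate}
\end{theorem}

The density of $\cS(\E)$ thus always exists and is one of the numbers $0,1,\frac12,\frac13,\dots$. The case $m=1$ gives the converse of Faber's theorem on ellipses.

\begin{corollary}
If $\cS(\E)$ has upper density greater than $1/2$, and in particular if all large degrees are stable, then $\widehat\E$ is a disk, a filled ellipse or a segment, up to a polar set.
\end{corollary}

\subsection{Sparse sets of degrees}

For many familiar sets, far fewer degrees suffice. The next result needs only one.

\begin{theorem}\label{thm:gap}
Suppose that $(\Phi'/\Phi)^2=U/V$ for polynomials $U$ and $V$, and let $v=\deg V$. A degree $n>6(v-2)$ is stable if and only if $\E$ is classical of degree $n$.
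\end{theorem}

For a union of $g+1$ real intervals, the hypothesis holds with $v=2g+2$. A degree $n>12g$ is therefore stable exactly when $\E=P^{-1}([-2,2])$ with $\deg P=n$. This is a converse to the results of \cite{Fis,CSZ}. The hypothesis also holds for the continuum of least capacity containing $v$ given points \cite[Chapter 1]{Kuz}.

\begin{remark}
A threshold which is linear in $v$ is unavoidable. The star $\{z:z^m\in[-2,2]\}$ has $v=2m$, and its Chebyshev polynomials of degree $n<2m$ are the monomials $z^n$, see Christiansen, Eichinger and Rubin \cite[Section 4]{CER}. Their argument uses only uniqueness and rotational symmetry. It applies to every $\Lv_r$, so all these degrees are stable.
\end{remark}

\begin{theorem}\label{thm:alg}
Suppose that $\Phi$ is an algebraic function. Then $\E$ is classical of degree $n$ for all but finitely many $n\in\cS(\E)$. In particular, $\cS(\E)$ is finite unless $\E$ is classical.
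\end{theorem}

For general sets, on the other hand, no rate can be added to \eqref{eq:density}.

\begin{theorem}\label{thm:sharp}
Let $\eta(x)\to0$ as $x\to\infty$. There is a compact set $\E$ which is not classical and satisfies
\[
 \#\bigl(\cS(\E)\cap[1,x]\bigr)\geq\eta(x)\,x
\]
for arbitrarily large $x$.
\end{theorem}

\subsection{Outline}

Section \ref{sec:classical} describes the classical sets in terms of $\Phi$. In Section \ref{sec:extremal} we locate the extremal points of $F_n$ on large equipotential curves. They are close to the vertices of a regular polygon, and \eqref{eq:dual} then forces long gaps in the Laurent expansion of $F_n\circ\Psi$. This yields Theorem \ref{thm:gap}. It also turns the problem into one about powers of a Laurent series that lie unusually close to polynomials. We treat algebraic $\Phi$ in Section \ref{sec:algebraic}, and Section \ref{sec:general} contains the proofs of Theorems \ref{thm:main} and \ref{thm:sharp}. Remaining questions are discussed in Section \ref{sec:outlook}. The algebraicity criterion needed for Theorem \ref{thm:main} is proved in the appendix.

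\section{Classical sets}\label{sec:classical}

\begin{lemma}\label{lem:classical}
The set $\E$ is classical of degree $n$ if and only if
\begin{equation}\label{eq:classical}
 F_n=\Phi^n+\alpha\Phi^{-n}\quad\text{for some }\alpha\in\CC.
\end{equation}
In that case $T_n^{\Lv_r}=F_n$ for all $r>1$. If such degrees $n$ exist, they are precisely the multiples of the smallest one.
\end{lemma}

\begin{proof}
Note that \eqref{eq:classical} just says that $\Phi^n+\alpha\Phi^{-n}$ is a polynomial. The exterior of a disk, an ellipse or a segment is the conformal image of the exterior of a circle centred at $0$ under a map $u\mapsto u+c_0+c_1/u$. So \eqref{eq:green} shows that a set which is classical of degree $n$ satisfies \eqref{eq:classical}.

Conversely, assume \eqref{eq:classical}. Let $u(\zeta)$ be a root of largest modulus of $u^2-\zeta u+\alpha=0$ and put
\[
 H=\frac1n\log|u\circ F_n|,\qquad a=\max\{0,\inf H\},\qquad
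 \Delta=\{\zeta:|u(\zeta)|\leq e^{na}\}.
\]
Then $\Delta$ is a disk, a filled ellipse or a segment, and it is a segment if $a>0$. The function $H$ is subharmonic in $\CC$, harmonic in the domain $D=\CC\setminus F_n^{-1}(\Delta)$, and equal to $G_\E$ near $\infty$. Hence $G_\E=H$ on the unbounded component $D'$ of $D\setminus\widehat\E$.

Every point of $D\cap\partial D'$ belongs to $\E$, and $G_\E\geq H>0$ there by upper semicontinuity. By Frostman's theorem, $D\cap\partial D'$ is polar. Since a closed polar set cannot disconnect $D$, the set $D\setminus D'$ is polar. The subharmonic functions $G_\E$ and $H$ agree almost everywhere in $D$ and therefore throughout $D$. If $a>0$, then $\CC\setminus D$ has zero area and $G_\E=H\geq a$ in all of $\CC$, which is absurd. Thus $a=0$, and the maximum principle gives $G_\E=0$ on $F_n^{-1}(\Delta)$. It follows that $\widehat\E$ contains $F_n^{-1}(\Delta)$ and that the rest of $\widehat\E$ is polar.

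Moreover, each $\Lv_r$ is the preimage under $F_n$ of a circle or an ellipse centred at $0$. The first Chebyshev polynomial of such a curve is $z$, so $T_n^{\Lv_r}=F_n$ by \eqref{eq:KB}.

As $u^l+\alpha^lu^{-l}$ is a polynomial in $u+\alpha/u$, property \eqref{eq:classical} passes to multiples of $n$. It remains to show that it passes to differences. Suppose it holds for $n_1<n_2$ with constants $\alpha_1,\alpha_2$. Then $\Phi$ is integral over $\CC[z]$. Its reciprocal is integral if $\alpha_j\neq0$, and it is not if $\alpha_j=0$. So the two constants vanish together. If they vanish, then $\Phi^{n_2-n_1}$ is rational and integral, hence a polynomial. If they do not, then a Galois conjugation over $\CC(z)$ either fixes $\Phi^{n_j}$ or sends it to $\alpha_j\Phi^{-n_j}$. It accordingly sends $\Phi'/\Phi$ to $\pm\Phi'/\Phi$, so the same alternative occurs for $j=1,2$. Consequently
\[
 \Phi^{n_2-n_1}+(\alpha_2/\alpha_1)\Phi^{n_1-n_2}
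\]
is rational and integral, hence a polynomial.
\end{proof}

\section{Extremal points on large equipotential curves}\label{sec:extremal}

We shall work with the expansions
\begin{equation}\label{eq:grunsky}
 F_n(\Psi(w))=w^n+\sum_{l\geq1}c_{nl}w^{-l}.
\end{equation}
Here $c_{0l}=0$, and the symmetry of the Grunsky coefficients \cite[Section 3.1]{Pom} states that
\begin{equation}\label{eq:sym}
 l\,c_{nl}=n\,c_{ln},\qquad n,l\geq1.
\end{equation}
Let $\kappa(n)$ be the least $l$ with $c_{nl}\neq0$. This is the order of the zero of $F_n-\Phi^n$ at $\infty$. We set $\kappa(n)=\infty$ if $\Phi^n$ is a polynomial. For series in $z$, the notation $O(z^s)$ means that no power higher than $s$ occurs.

\begin{proposition}\label{prop:key}
Let $n$ be stable, suppose that $k=\kappa(n)$ is finite, and put $\alpha=c_{nk}$. Then
\begin{equation}\label{eq:gap}
 F_n=\Phi^n+\alpha\Phi^{-k}+O(z^{-k-n/2}).
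\end{equation}
If $k\leq n$, then also
\begin{equation}\label{eq:kk}
 \frac{n-k}{2}\leq\kappa(k)\leq n
\end{equation}
and
\begin{equation}\label{eq:mult}
 F_k\Phi^n=F_kF_n-\alpha+O(z^{-n/2}).
\end{equation}
\end{proposition}

The first half of the proof is a local study of maximum modulus points of the kind initiated by Hayman \cite{Hay}, see also \cite{EPS}.

\begin{proof}
Let $T=T_n^{\Lv_r}$ for a sequence of values $r\to\infty$. All estimates in $r$ refer to this sequence, with $n$ fixed. By \cite{MR}, we have $T=F_n$. This is also easy to see directly: if $T-F_n$ had leading term $az^p$, then $\|T\|_{\Lv_r}=r^n+|a|r^p(1+o(1))$, whereas $\|F_n\|_{\Lv_r}=r^n+O(1/r)$.

Put $N=n+k$ and write
\[
 f(w)=\log\frac{F_n(\Psi(w))}{w^n}=\alpha w^{-N}+\beta w^{-N-g}+\cdots,
\]
where $g\geq1$ and $\beta\neq0$. If there is no second term, set $g=\infty$. Let
\[
 \theta_j=\frac{\arg\alpha+2\pi j}{N},\quad j=1,\dots,N,\qquad
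 \gamma=e^{-iN\theta_j}=e^{-i\arg\alpha}.
\]
The function $\theta\mapsto r^N\Re f(re^{i\theta})$ differs from $|\alpha|\cos(N\theta-\arg\alpha)$ by $O(r^{-g})$ in the $C^2$ norm. For large $r$ it therefore has exactly $N$ local maxima, at points
\begin{equation}\label{eq:angles}
 \theta_j(r)=\theta_j+O(r^{-g}).
\end{equation}
When $g$ is finite, its values there are
\begin{equation}\label{eq:values}
 |\alpha|+b_jr^{-g}+O(r^{-g-1}),\qquad b_j=\Re\bigl(\beta\gamma e^{-ig\theta_j}\bigr).
\end{equation}
Put $z_j=\Psi(re^{i\theta_j(r)})$. By \eqref{eq:dual}, there are weights $\nu_j(r)\geq0$ with sum $1$, positive only at global maxima, such that
\begin{equation}\label{eq:weights}
 \sum_{j=1}^N\nu_j(r)\frac{q(z_j)}{F_n(z_j)}=0,\qquad\deg q<n.
\end{equation}
Passing to a subsequence, we may assume that $\nu_j(r)\to\nu_j$. The choice $q(z)=r^lz^{n-l}$ gives
\begin{equation}\label{eq:limit}
 \sum_{j=1}^N\nu_je^{-il\theta_j}=0,\qquad 1\leq l\leq n.
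\end{equation}

Suppose that $g\leq n$. By \eqref{eq:values}, $\nu_j>0$ is only possible where $b_j$ is maximal. Since $\sum\nu_jb_j=0$ by \eqref{eq:limit}, the maximum of the $b_j$ is $0$. But we also have $\sum b_j=0$, because $0<g<N$. So every $b_j$ vanishes. The numbers $\beta\gamma e^{-ig\theta_j}$ are then all purely imaginary, whence $e^{2\pi ig/N}$ is real and $g=N/2$. We have shown that in all cases
\begin{equation}\label{eq:g}
 g\geq\min\{n+1,N/2\}>n/2.
\end{equation}
Expanding $F_n(\Psi(w))=w^ne^{f(w)}$ now gives \eqref{eq:gap}.

Assume next that $k\leq n$. Then $N/2\leq n$, and $g\geq N/2$ by \eqref{eq:g}. Define
\[
 x_l=\sum_{j=1}^N\nu_j(r)e^{-il\theta_j},\qquad X=\max_{1\leq l\leq N/2}|x_l|.
\]
As $x_0=1$, $x_{l+N}=\gamma x_l$ and $x_{-l}=\overline{x_l}$, we have $|x_l|\leq X$ unless $N$ divides $l$. Take $q=r^{n-p}F_p$ in \eqref{eq:weights}, where $0\leq p<n$. By \eqref{eq:grunsky} and \eqref{eq:angles},
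\[
 x_{n-p}+\sum_{l\geq1}c_{pl}r^{-p-l}x_{n+l}=O(r^{-N/2}).
\]
The index $n+l$ is divisible by $N$ only for $l=k,k+N,\dots$. Hence
\begin{equation}\label{eq:system}
 x_{n-p}+\gamma c_{pk}r^{-p-k}=O\bigl(X/r+r^{-N/2}\bigr).
\end{equation}
If $1\leq n-p\leq N/2$, then $p+k\geq N/2$. These cases of \eqref{eq:system} show that $X=O(X/r+r^{-N/2})$, and so $X=O(r^{-N/2})$. Inserting this into the remaining cases, we find that $c_{pk}=0$ whenever $p+k<N/2$. By \eqref{eq:sym}, this means that $\kappa(k)\geq N/2-k$, which is the lower bound in \eqref{eq:kk}. The upper bound follows from \eqref{eq:sym} and $c_{nk}\neq0$.

Finally, the lower bound gives $F_k\Phi^{-k}=1+O(z^{-N/2})$. Multiplying \eqref{eq:gap} by $F_k$ thus leads to \eqref{eq:mult}.
\end{proof}

By \eqref{eq:kk}, a given finite value of $\kappa(n)$ can occur for only finitely many stable $n$. That is,
\begin{equation}\label{eq:infty}
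 \kappa(n)\to\infty\quad\text{as }n\to\infty\text{ in }\cS(\E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
One direction is contained in Lemma \ref{lem:classical}. For the other, note that $\deg U=v-2$. For every $l\geq1$, the functions $\Phi^{l}$ and $\Phi^{-l}$ span the kernel of
\[
 \mathcal L_ly=2UVy''-(U'V-UV')y'-2l^2U^2y.
\]
The polynomial $\mathcal L_lF_l=\mathcal L_l(F_l-\Phi^l)$ is $O(z^{2v-4-\kappa(l)})$. Therefore
\begin{equation}\label{eq:ode}
 \kappa(l)>2v-4\quad\Longrightarrow\quad F_l=\Phi^l+\alpha_l\Phi^{-l}\ \text{ for some }\alpha_l\in\CC.
\end{equation}
Let $n>6(v-2)$ be stable and suppose that $k=\kappa(n)\leq2v-4$. By \eqref{eq:kk}, $\kappa(k)$ is finite and larger than $2v-4$. But then \eqref{eq:ode} with $l=k$ gives $\kappa(k)=k\leq2v-4$, a contradiction. So \eqref{eq:ode} applies with $l=n$, and Lemma \ref{lem:classical} finishes the proof.
\end{proof}

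\section{Algebraic exterior maps}\label{sec:algebraic}

\subsection{Degrees and heights}

Let $\cP$ be the field of formal Puiseux series at $\infty$. It is algebraically closed. For $a\in\cP$, let $\deg a$ be the highest exponent occurring in $a$, with $\deg0=-\infty$. Then $\deg a'\leq\deg a-1$.

If $a$ is algebraic over $\CC(z)$ and $M(z,a)=0$ with $M\in\CC[z,Y]$ irreducible, the height of $a$ is
\[
 h(a)=\deg_zM/\deg_YM.
\]
Equivalently, on any compact Riemann surface on which both $a$ and $z$ are meromorphic, it is the number of poles of $a$ divided by the number of poles of $z$. Conjugates have equal height, the height of a polynomial is its degree, and only constants have height zero. Counting poles shows that
\[
 h(a+b),\ h(ab)\leq h(a)+h(b),\qquad h(a^l)=|l|\,h(a)\quad(l\in\mathbb Z).
\]
If $a\neq0$ and $\deg_YM\leq D$, we read off from the equation $M(z,a)=0$ that
\begin{itemize}
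 \item $|\deg a|\leq D\,h(a)$,
 \item $pa$ is integral over $\CC[z]$ for some polynomial $p\neq0$ with $\deg p\leq D\,h(a)$,
 \item $h(a')\leq C_D\,h(a)$, because $a'=-M_z(z,a)/M_Y(z,a)$.
\end{itemize}
Note also that conjugation over $\CC(z)$ commutes with differentiation.

\subsection{Wronskians and the proof of Theorem \ref{thm:alg}}

The idea is that a power of an algebraic function can only be close to a polynomial if that polynomial is its trace. For algebraic numbers, a statement of this type is due to Corvaja and Zannier \cite{CZ}. For functions, Wronskian arguments in the manner of Brownawell and Masser \cite{BM} suffice.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $\Phi_1=\Phi,\Phi_2,\dots,\Phi_p\in\cP$ be a maximal family of conjugates of $\Phi$, no two of which have constant ratio. The Galois group permutes the lines $\CC\Phi_i$ transitively. Let $\Gamma$ be the multiplicative group generated by the $\Phi_i$ and the non-zero constants. Below, $C$ denotes constants depending only on $\Phi$.

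For $u\in\Gamma$, the function $u'/u$ is a linear combination of the $\Phi_i'/\Phi_i$ with constant coefficients. Hence
\begin{equation}\label{eq:bounded}
 h\bigl(u^{(l)}/u\bigr)\leq C,\qquad u\in\Gamma,\quad 0\leq l\leq p.
\end{equation}
Let $u_1,\dots,u_q\in\Gamma$, $q\leq p$, be linearly independent over $\CC$, and let $f=\sum c_iu_i$ with non-zero constants $c_i$. We claim that for each $i$,
\begin{align}
 \deg f&\geq\deg u_i-C,\label{eq:W1}\\
 h(u_i/f)&\leq C\quad\text{if }f\in\Gamma.\label{eq:W2}
\end{align}
Indeed, with $W$ denoting the Wronskian and $f$ placed in position $i$,
\[
 c_i\frac{W(u_1,\dots,u_q)}{u_1\cdots u_q}
 =\frac{f}{u_i}\cdot\frac{W(u_1,\dots,f,\dots,u_q)}{u_1\cdots f\cdots u_q}.
\]
The left-hand side is non-zero and has bounded height by \eqref{eq:bounded}. Its degree is thus at least $-C$. The last factor on the right has degree at most $0$, and it has bounded height if $f\in\Gamma$. This proves the claim.

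It follows that $\Phi_1^n,\dots,\Phi_p^n$ are linearly independent for large $n$. For otherwise \eqref{eq:W2}, applied to a shortest relation, would give $n\,h(\Phi_i/\Phi_j)\leq C$ for some $i\neq j$.

Now let $n$ be a large stable degree and $k=\kappa(n)$. We must prove \eqref{eq:classical}, so we may assume that $k<\infty$. By \eqref{eq:infty}, $k$ is large as well. The coefficients of the differential operator
\[
 \mathcal Ly=\frac{W(\Phi_1^n,\dots,\Phi_p^n,y)}{W(\Phi_1^n,\dots,\Phi_p^n)}
\]
are Galois invariant, hence rational, and they have bounded height by \eqref{eq:bounded}. After multiplication by their common denominator, $\mathcal LF_n=\mathcal L(F_n-\Phi^n)$ becomes a polynomial which is $O(z^{C-k})$. So $\mathcal LF_n=0$, that is,
\[
 F_n=\lambda_1\Phi_1^n+\dots+\lambda_p\Phi_p^n,\qquad\lambda_i\in\CC.
\]
Applying \eqref{eq:W1} to $F_n-\Phi^n$, which has degree $-k$, we see that $\lambda_1=1$. Since the representation is unique and $F_n$ is Galois invariant, all the $\lambda_i$ are non-zero. Another application of \eqref{eq:W1} gives $n\deg\Phi_i\leq C-k$ for $i\geq2$. In particular,
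\begin{equation}\label{eq:small}
 \deg\Phi_i<0,\qquad i=2,\dots,p.
\end{equation}

By \eqref{eq:gap},
\[
 \lambda_2\Phi_2^n+\dots+\lambda_p\Phi_p^n-\alpha\Phi^{-k}=O(z^{-k-n/2}).
\]
For large $n$, this contradicts \eqref{eq:W1} unless the $p$ terms on the left are linearly dependent. Thus $\Phi^{-k}$ is a linear combination of $\Phi_2^n,\dots,\Phi_p^n$. If two of these, say $\Phi_i^n$ and $\Phi_j^n$, had non-zero coefficients, then \eqref{eq:W2} would again give $n\,h(\Phi_i/\Phi_j)\leq C$. We conclude that $\Phi^{-k}=c\,\Phi_i^n$ for a single $i$. Comparing heights, we find that $k=n$, and so $\Phi\Phi_i$ is constant.

By Galois conjugation, every $1/\Phi_j$ is then a constant multiple of some $\Phi_l$. For $j\geq2$, \eqref{eq:small} forces $l=1$. Hence $p=2$ and $F_n=\Phi^n+\alpha\Phi^{-n}$, as required.
\end{proof}

\section{General compact sets}\label{sec:general}

\subsection{The proof of Theorem \ref{thm:main}}

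It remains to show that $\Phi$ is algebraic if there are many stable degrees. The following criterion is proved in the appendix.

\begin{proposition}\label{prop:pisot}
For every $\delta\in(0,1)$ there are $\eps=\eps(\delta)\in(0,\delta/4]$ and $L=L(\delta)\in\N$ with the following property. Let $\Phi=z+O(1)$ be a Laurent series at $\infty$ and let $d\geq1$ be an integer. Suppose that for infinitely many $n$ there are polynomials $Q\neq0$ and $G_0,\dots,G_L$, depending on $n$, with $\deg Q\leq\eps n$ and
\begin{equation}\label{eq:hyp}
 Q\,\Phi^{n+jd}=G_j+O(z^{-\delta n}),\qquad j=0,\dots,L.
\end{equation}
Then $\Phi$ is algebraic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\E$ is classical, then $\Phi$ is algebraic by \eqref{eq:classical}. Part (i) therefore follows from Lemma \ref{lem:classical} and Theorem \ref{thm:alg}.

For (ii), suppose that \eqref{eq:density} fails. By Theorem \ref{thm:alg}, it suffices to prove that $\Phi$ is algebraic. Put
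\[
 \eps_1=\eps(1/4),\qquad L_1=L(1/4),\qquad\delta=\frac{\eps_1}{2(L_1+1)},
\]
and split $\cS(\E)$ into
\[
 \cS_1=\{n\in\cS(\E):\kappa(n)<\delta n\},\qquad
 \cS_2=\{n\in\cS(\E):\kappa(n)\geq\delta n\}.
\]
For one of these sets, say $\cS_i$, there are $c>0$ and arbitrarily long intervals in which it has density at least $2c$. So for every fixed integer $\ell$, there are infinitely many intervals of length $\ell$ in which $\cS_i$ has density at least $c$. Given $L$, Szemer\'edi's theorem \cite{Szm} says that if $\ell$ is large enough, then each of these intervals contains a progression $n,n+d,\dots,n+Ld$ from $\cS_i$. Since $1\leq d\leq\ell$, some value of $d$ occurs for infinitely many $n$.

If $i=2$, take $L=L(\delta)$. Then \eqref{eq:hyp} holds with $Q=1$ and $G_j=F_{n+jd}$.

If $i=1$, take $L=L_1$ and
\[
 Q=\prod_{j=0}^{L_1}F_{\kappa(n+jd)}.
\]
For $n\geq L_1d$ we have $\deg Q\leq2(L_1+1)\delta n=\eps_1n\leq n/4$. By \eqref{eq:mult}, each $Q\,\Phi^{n+jd}$ then differs from a polynomial by $O(z^{-n/4})$.

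In both cases, Proposition \ref{prop:pisot} shows that $\Phi$ is algebraic.
\end{proof}

\subsection{Iterated preimages and the proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $m_0=1$. Choose integers $M_j\geq j+2$ successively, so large that $m_{j+1}=M_jm_j$ satisfies $\eta(m_{j+1})\leq1/(2m_j)$. Let
\[
 f_j(z)=z^{M_j}+\tfrac14,\qquad P_0(z)=z,\qquad P_{j+1}=f_j\circ P_j.
\]
Denote by $\E_j$ the compact set of points whose orbit under $f_j,f_{j+1},\dots$ stays in the disk $|z|\leq2$. It contains the disk $|z|\leq1/2$, and $\E_j=f_j^{-1}(\E_{j+1})$. The capacities lie in $[1/2,2]$ and satisfy $\Cap(\E_j)^{M_j}=\Cap(\E_{j+1})$, so they all equal $1$. We take $\E=\E_0=P_j^{-1}(\E_j)$.

The equipotential curves of $\E_j$ are invariant under rotation by $2\pi/M_j$. By uniqueness, their Chebyshev polynomials of degree $l<M_j$ equal $z^l$. It follows from \eqref{eq:KB} and \eqref{eq:green} that $T_{lm_j}^{\Lv_r}=P_j^l$ for these $l$ and all $r>1$. With $x=m_{j+1}$, the number of stable degrees up to $x$ is thus at least
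\[
 M_j-1\geq x/(2m_j)\geq\eta(x)\,x.
\]

Let $\phi_j$ be the exterior map of $\E_j$. By symmetry, $\phi_j(z)=z+O(1/z)$. Hence $\phi_j^{M_j}=\phi_{j+1}\circ f_j=z^{M_j}+\frac14+O(1/z)$, and $\phi_j(z)-z$ has degree exactly $1-M_j$. As $\Phi^{m_j}=\phi_j\circ P_j$, we get
\[
 \deg(\Phi^{m_j}-P_j)=-(M_j-1)m_j.
\]
If $\Phi$ were algebraic, then $\Phi^{m_j}-P_j$ would be a non-zero element of $\CC(z,\Phi)$ of height $O(m_j)$, and its degree would be at least $-Cm_j$. This is impossible since $M_j\to\infty$. So $\E$ is not classical.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem \ref{thm:main} does not list the stable degrees of a general non-classical set, and a single such degree imposes little rigidity. To see this, let $F$ be any monic polynomial of degree $n$, let $M>2n$, and define $\Psi(w)=w+O(1)$ near $\infty$ by
\[
 F(\Psi(w))=w^n(1+w^{-M})^n.
\]
On the image of $|w|=r$, the extremal points of $F$ are $z_j=\Psi(r\omega^j)$ with $\omega=e^{2\pi i/M}$. As $r\to\infty$, the vectors $\bigl(r^lz_j^{n-l}/F(z_j)\bigr)_{l=1}^n$ tend to $(\omega^{-jl})_{l=1}^n$. These limits have sum zero and span $\CC^n$ over $\mathbb R$, so $0$ is interior to their convex hull. Thus \eqref{eq:dual} holds for all large $r$. Here $\kappa(n)=M-n>n$, so \eqref{eq:classical} fails although $n$ is stable.

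A second question is how many curves are needed. Proposition \ref{prop:key} relies on letting $r\to\infty$ with $n$ fixed. We do not know whether two distinct analytic Jordan curves with the same Chebyshev polynomials in all degrees must be concentric circles or confocal ellipses. Nor do we know whether the question of \cite{MR} has a positive answer when $T_n^\E=F_n$ is assumed for every $n$. By Theorem \ref{thm:main}, a positive answer would mean that only disks, ellipses and segments satisfy this assumption, up to holes and polar sets.

\appendix
\section{An algebraicity criterion}

We now prove Proposition \ref{prop:pisot}. The first step, producing a linear recurrence, follows the method of Pisot \cite{Pis}, which Bateman and Duquette \cite{BD} transferred to Laurent series. Since \eqref{eq:hyp} is only known along finite progressions, the recurrence merely gives an algebraic approximation to $\Phi^d$ that depends on $n$. The main point is to show that its height stays bounded.

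Put $\rho=\lceil4/\delta\rceil$. In this appendix, $C$ denotes constants depending only on $\delta$. They do not depend on $\eps$, $L$, $d$ or $n$. We choose $\eps\leq\delta/4$ so small that $C\eps<\min\{\delta/2,1/\rho\}$ for the finitely many constants $C$ that occur. Then we choose $L\geq2\rho$ with
\begin{equation}\label{eq:L}
 \frac{2\rho}{L+1-2\rho}\leq\eps.
\end{equation}
Let $n$ be as in the hypothesis and so large that $Ld\leq\eps n$. Then $G_j\neq0$ and $\deg G_j\leq2n$.

Write $X=\Phi^d$. For $R=\sum_{j\leq L}R_jY^j\in\cP[Y]$, set
\[
 \|R\|=\max_j\deg R_j,\qquad\Lambda(R)=\sum_jR_jG_j.
\]
By \eqref{eq:hyp},
\begin{equation}\label{eq:Lambda}
 \Lambda(R)=Q\,\Phi^nR(X)+O(z^{\|R\|-\delta n}).
\end{equation}

\subsection{A recurrence with coefficients of small degree}

Let $D=\lfloor\delta n/2\rfloor$, and consider $B\in\CC[z,Y]$ with $\deg_YB\leq\rho$ and $\|B\|\leq D$. The condition $\Lambda(B)=0$ consists of at most $2n+D+1$ linear equations in $(\rho+1)(D+1)$ unknowns. Since $\rho(D+1)>2n$, there is a solution $B\neq0$. By \eqref{eq:Lambda}, $Q\,\Phi^nB(X)=O(z^{-\delta n/2})$. Put $J=L-\rho$. Using \eqref{eq:Lambda} once more, we see that for $0\leq j\leq J$ the polynomial $\Lambda(Y^jB)$ is $O(z^{Ld-\delta n/2})$. It therefore vanishes.

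In other words, the vectors
\[
 V_a=(G_a,G_{a+1},\dots,G_{a+J}),\qquad a=0,\dots,\rho,
\]
are linearly dependent over $\CC(z)$. Let $s\in[1,\rho]$ be minimal such that $V_0,\dots,V_s$ are dependent. Write the relation as $\sum_{a\leq s}A_aV_a=0$, where the $A_a$ are polynomials without a common zero, and put $A=\sum A_aY^a$. Then $A_s\neq0$ and $\Lambda(Y^jA)=0$ for $0\leq j\leq J$. We claim that
\begin{equation}\label{eq:A}
 \|A\|\leq\eps n.
\end{equation}

Let $\mathbf A$ be the $(J+1-s)\times(J+1)$ matrix whose rows are the coefficient vectors of $A,YA,\dots,Y^{J-s}A$, and let $\mathbf V$ have rows $V_0,\dots,V_{s-1}$. Both matrices have full rank, their ranks add up to $J+1$, and $\mathbf A\mathbf V^{\mathsf T}=0$. Hence the maximal minors of $\mathbf V$ equal the complementary minors of $\mathbf A$, up to signs and a common non-zero factor from $\CC(z)$.

Number the columns from $0$, and consider the minor of $\mathbf A$ formed by columns $a,\dots,a+J-s$. It has $A_a$ on the diagonal, and its non-zero entries below the diagonal are among $A_0,\dots,A_{a-1}$. Given $z_0\in\CC$, take the least $a$ with $A_a(z_0)\neq0$. The corresponding minor does not vanish at $z_0$. So the minors of $\mathbf A$ have no common zero, and the common factor is a polynomial. Next take the least $a$ with $\deg A_a=\|A\|$. The corresponding minor has degree $(J+1-s)\|A\|$. Since the minors of $\mathbf V$ have degree at most $2sn$, we obtain
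\[
 (J+1-s)\|A\|\leq2sn.
\]
Together with \eqref{eq:L}, this proves \eqref{eq:A}.

\subsection{An algebraic approximation to $\Phi^d$}

By \eqref{eq:A}, the roots of $A$ in $\cP$ have height at most $\eps n$. They generate an extension of $\CC(z)$ of degree at most $\rho!$, which contains all the algebraic elements considered below. From $\Lambda(A)=0$ and \eqref{eq:Lambda} we get
\[
 Q\,\Phi^nA(X)=O(z^{(\eps-\delta)n}).
\]
In particular $\deg A(X)\leq-n$, so some root $\theta$ of $A$ satisfies
\begin{equation}\label{eq:close}
 \deg(X-\theta)\leq-n/\rho.
\end{equation}
Note that $\deg\theta=d$. For any root $\tilde\theta\neq\theta$ we have $\deg(\theta-\tilde\theta)\geq-C\eps n>-n/\rho$, and hence $\deg(X-\tilde\theta)\geq-C\eps n$. If $e$ is the multiplicity of $\theta$, it follows that
\begin{equation}\label{eq:e}
 Q\,\Phi^n(X-\theta)^e=O(z^{(C\eps-\delta)n}).
\end{equation}

Put $t=n/d$. Using the binomial series, define
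\[
 y=Q\,\Phi^n\Bigl(1+\frac{X-\theta}{\theta}\Bigr)^{-t}\in\cP.
\]
Then
\begin{equation}\label{eq:y}
 y^d=Q^d\theta^n,\qquad y'=by,\qquad\text{where }\ b=\frac{Q'}Q+t\,\frac{\theta'}\theta.
\end{equation}

Let $M(Y)$ be the monic minimal polynomial of $\theta$ over $\CC(z)$, so that $M^e$ divides $A$. By the Chinese remainder theorem, there is a unique $R\in\CC(z,\theta)[Y]$ of degree less than $e\deg_YM\leq\rho$ such that
\[
 R\equiv\sum_{l=0}^{e-1}\binom{-t}{l}\Bigl(\frac{Y-\theta}{\theta}\Bigr)^l \pmod{(Y-\theta)^e},
 \qquad
 \Bigl(\frac{M(Y)}{Y-\theta}\Bigr)^e\ \Big|\ R.
\]
By Cramer's rule, the coefficients of $R$ are rational expressions of bounded degree, with complex coefficients, in the roots of $A$. Their heights are therefore at most $C\eps n$. The size of $t$ plays no role here, since constants have height zero. The same bound holds for the quotient when $R$, or a conjugate of $R$, is divided by $(Y-\theta)^e$.

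Let $\lambda=\Lambda(R)\in\CC(z,\theta)$. The congruence gives
\[
 R(X)-\Bigl(1+\frac{X-\theta}{\theta}\Bigr)^{-t}=(X-\theta)^e\,O(z^{C\eps n}).
\]
So by \eqref{eq:Lambda} and \eqref{eq:e},
\begin{equation}\label{eq:lam1}
 \lambda=y+O(z^{(C\eps-\delta)n}).
\end{equation}
Let $\sigma$ be an embedding of $\CC(z,\theta)$ into $\cP$ over $\CC(z)$ with $\sigma\theta\neq\theta$. Then $\sigma R$ is divisible by $(Y-\theta)^e$, and the same two estimates give
\begin{equation}\label{eq:lam2}
 \sigma\lambda=\Lambda(\sigma R)=O(z^{(C\eps-\delta)n}).
\end{equation}

\subsection{Bounding the height}

Consider $\xi=\lambda'-b\lambda\in\CC(z,\theta)$. By \eqref{eq:y}, we also have $\xi=(\lambda-y)'-b(\lambda-y)$. Every conjugate of $b$ is a combination of logarithmic derivatives and so has degree at most $-1$. Hence \eqref{eq:lam1} and \eqref{eq:lam2} show that every conjugate of $\xi$ has degree less than $-\delta n/2$. The same is then true of their product, the norm of $\xi$.

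On the other hand,
\[
 \xi=\sum_{j<\rho}\bigl((R_j'-bR_j)G_j+R_jG_j'\bigr)
\]
is a $\CC[z]$-linear combination of at most $2\rho$ elements of height at most $C\eps n$. So $p\xi$ is integral over $\CC[z]$ for some polynomial $p\neq0$ of degree at most $C\eps n$. If $\xi\neq0$, its norm is a non-zero polynomial divided by at most $\rho$ factors $p$. The norm then has degree at least $-C\eps n>-\delta n/2$, a contradiction. Thus $\xi=0$.

It follows that $\lambda/y$ is constant, and \eqref{eq:lam1} shows that $\lambda=y$. By \eqref{eq:y}, $\theta^n=(\lambda/Q)^d$. Since $h(\lambda)\leq\sum_{j<\rho}\bigl(h(R_j)+h(G_j)\bigr)\leq Cn$, we arrive at
\[
 h(\theta)=\frac dn\,h(\lambda/Q)\leq Cd.
\]

So $\theta$ is a root of a non-zero element $M_n$ of the finite-dimensional space
\[
 \mathcal M=\{H\in\CC[z,Y]:\deg_YH\leq\rho,\ \deg_zH\leq Cd\},
\]
which does not depend on $n$. By \eqref{eq:close},
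\[
 M_n(z,X)=M_n(z,X)-M_n(z,\theta)=O(z^{Cd-n/\rho}).
\]
As $n$ can be arbitrarily large, the decreasing subspaces $\{H\in\mathcal M:\deg H(z,X)\leq-l\}$, $l\in\N$, are all non-zero. Their intersection is therefore non-zero. Hence $X=\Phi^d$ is algebraic, and so is $\Phi$. This proves Proposition \ref{prop:pisot}. \qed

\end{document}
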